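\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{rmk}{Remark}

\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\V}{\mathbf{V}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[A direct proof of Doty's basis theorem]%
      {A direct proof of Doty's basis theorem for Kronecker powers
       of permutation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}\noindent
Doty showed that, over any commutative ring, the span of the $r$th
Kronecker powers of the $n\times n$ permutation matrices has a basis
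indexed by the permutations with an increasing (resp., decreasing)
subsequence of length $n-r$. We prove this in half a page, from the
definitions. When the matrices are listed in lexicographic order, each
one either has an entry $1$ where all its predecessors have $0$, or is
a signed sum of its predecessors.
\end{abstract}\maketitle

\section*{Introduction}\noindent
Fix a unital commutative ring $\Bbbk$ and integers $n\ge 1$, $r\ge 0$.
Write $W_n$ for the group of permutations of $[n]=\{1,\dots,n\}$,
composed from right to left, and regard $w\in W_n$ as the word
$w(1)w(2)\cdots w(n)$. Let $\V=\Bbbk^n$, with standard basis
$\vv_1,\dots,\vv_n$. The tensors
$\vv_\jj=\vv_{j_1}\otimes\cdots\otimes\vv_{j_r}$, for
$\jj=(j_1,\dots,j_r)\in[n]^r$, form a basis of $\V^{\otimes r}$, on
which the $r$th Kronecker power of the permutation matrix
$P(w)=[\delta_{i,w(j)}]$ acts by
\begin{equation}\label{e:action}
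  P(w)^{\otimes r}\,\vv_\jj=\vv_{w\jj},
  \qquad w\jj:=(w(j_1),\dots,w(j_r)).
\end{equation}
These matrices define a representation
$\Phi:\Bbbk[W_n]\to\End_\Bbbk(\V^{\otimes r})$, whose image
$\im(\Phi)$ is their $\Bbbk$-span. Our purpose is to give a short
proof of the following result, \cite[Thm.~1]{Doty}.

\begin{thm}[Doty]\label{t1}
As $w$ runs over the elements of $W_n$ with an increasing (resp.,
decreasing) subsequence of length $n-r$, the matrices
$P(w)^{\otimes r}$ form a $\Bbbk$-basis of $\im(\Phi)$.
\end{thm}

For $r\ge n$, every $w$ is understood to qualify, by way of the empty
subsequence.

We know of three earlier routes to Theorem~\ref{t1}. Doty starts from
the Murphy basis of $\ker(\Phi)$ found in \cite{BDM:kernel}, passes to
the Kazhdan--Lusztig basis by means of \cite{Geck}, and applies
Schensted's theorem \cite{Schensted}. Donkin \cite[\S2]{Donkin} avoids
Hecke algebras. He uses Greene's theorem, a rank count based on the
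Robinson--Schensted correspondence and Young's rule, a bilinear form
on the group algebra, and a reduction to Artinian rings. The most
elementary route, and the closest to ours, is through the work of
Grinberg \cite{Grinberg}. He develops two families of ideals
$\mathcal{I}_k$, $\mathcal{J}_k$ of $\Bbbk[W_n]$, which are each
other's annihilators and orthogonal complements, and obtains bases of
permutations for the quotients \cite[\S2.4]{Grinberg}. He then
identifies $\ker(\Phi)$ with the sign twist of $\mathcal{I}_{n-r-1}$
\cite[Thm.~2.8.3]{Grinberg}, and Theorem~\ref{t1} follows on combining
the two results. Both Donkin and Grinberg prove considerably more than
Theorem~\ref{t1}.

Each of these routes requires two theorems: one giving a basis for the
quotient of $\Bbbk[W_n]$ by an explicit ideal, and another showing
that this ideal is the whole of $\ker(\Phi)$. We need neither. We
compare each matrix $P(w)^{\otimes r}$ directly with its lexicographic
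predecessors, and no ideal, duality, dimension count or change of ring
occurs. The individual devices are known, and are credited in
Section~\ref{s2}; the simplification lies in seeing that, applied to
the matrices themselves, they already prove the whole theorem.

Section~\ref{s1} shows the idea in two small examples.
Section~\ref{s2} gives the proof, which uses only \eqref{e:action}. In
Section~\ref{s3} we recover the kernel as a corollary and indicate the
consequences for partition algebras.

\section{Illustration in case $r=1$}\label{s1}\noindent
Take $n=4$ and $r=1$, so that the relevant subsequences have length
$3$.

\begin{example}
The word $1423$ contains the increasing subsequence $123$. It is
therefore the first permutation, in dictionary order, whose second
letter is $4$. So $P(1423)$ has a $1$ in row $4$ and column $2$, where
every earlier permutation matrix has a $0$.
\end{example}

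\begin{example}
The word $3142$ has no increasing subsequence of length $3$, and it
splits into the two decreasing subsequences $31$ and $42$. Rearranging
each of them in all possible ways, with signs, gives
\[
  P(3142)-P(1342)-P(3124)+P(1324)=0.
\]
This expresses $P(3142)$ in terms of earlier permutation matrices.
\end{example}

\section{Proof of Theorem \ref{t1}}\label{s2}\noindent
We show that, for any $n$ and $r$, every permutation behaves as in one
of the two examples. The triangularity in part (a) of the Lemma below
is due to Bowman, Doty and Martin \cite[\S\S2, 4]{BDM:canon}, who
order by Coxeter length and use it to compute coordinates, taking
Theorem~\ref{t1} as known. In part (b), the labels are those of the
familiar pigeonhole proof of the Erd\H{o}s--Szekeres theorem
\cite{Seidenberg}, and their level sets are Schensted's basic
subsequences \cite{Schensted}. The cancellation is a standard one from
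the theory of Specht modules \cite[Lem.~4.6]{James}. Lexicographic
reduction along a partition into monotone subsequences is used in the
group algebra by Donkin \cite[Lems.~2.1, 2.4]{Donkin} and by Grinberg
\cite[\S2]{Grinberg}, who also uses such labels and cancellations.
None of these results is assumed here.

Order $W_n$ lexicographically: $u<w$ if $u(a)<w(a)$ at the first
position $a$ where $u$ and $w$ differ. Call $w$ \emph{good} if it has
an increasing subsequence of length $n-r$, and \emph{bad} otherwise.

\begin{lem*}
Let $w\in W_n$.
\begin{enumerate}
\item If $w$ is good, there is some $\jj\in[n]^r$ such that
  $u\jj\ne w\jj$ for all $u<w$.
\item If $w$ is bad, then $P(w)^{\otimes r}$ is a signed sum of
  matrices $P(u)^{\otimes r}$ with $u<w$.
\end{enumerate}
\end{lem*}

\begin{proof}
(a) At most $r$ positions lie outside the given increasing
subsequence. Choose $\jj\in[n]^r$ in which they all occur. If
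$u\jj=w\jj$, then $u$ is obtained from $w$ by rearranging the terms of
that subsequence. The increasing arrangement comes first, so $u\ge w$.

(b) Label each position $a\in[n]$ by the greatest length of an
increasing subsequence of $w$ ending at position $a$. As $w$ is bad,
the labels lie in $\{1,\dots,n-r-1\}$. Let $H_w$ be the group of
permutations of the positions which preserve the labels. We claim that
\begin{equation}\label{e:relation}
  \sum_{h\in H_w}\sgn(h)\,P(wh)^{\otimes r}=0.
\end{equation}
Indeed, any $\jj\in[n]^r$ omits at least $n-r$ positions, and two of
these have the same label. Their transposition $t$ lies in $H_w$ and
fixes $\jj$. Hence the terms of $\sum_{h\in H_w}\sgn(h)\,\vv_{wh\jj}$
cancel in pairs $\{h,ht\}$, which proves \eqref{e:relation}.

It remains to check that $wh<w$ for $1\ne h\in H_w$. The two words
first differ at the least position $a$ moved by $h$, and $h(a)>a$. If
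we had $w(h(a))>w(a)$, any increasing subsequence ending at position
$a$ would extend to position $h(a)$, giving $h(a)$ a larger label than
$a$. So $w(h(a))<w(a)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By (b) and induction along the lexicographic order, the matrices
$P(w)^{\otimes r}$ with $w$ good span $\im(\Phi)$.

Let $M=\sum_{u\text{ good}}c_uP(u)^{\otimes r}$, where the
$c_u\in\Bbbk$ are not all zero. Take the largest $w$ with $c_w\ne0$,
and choose $\jj$ for it as in (a). The coefficient of $\vv_{w\jj}$ in
$M\vv_\jj$ is $c_w$, so $M\ne0$. This proves linear independence.

Finally, let $w_0=n\cdots21$, so that $ww_0$ is the word $w$ read
backwards. Right multiplication by $P(w_0)^{\otimes r}$ is a linear
automorphism of $\im(\Phi)$ sending $P(w)^{\otimes r}$ to
$P(ww_0)^{\otimes r}$. It carries the basis just found to the family
defined by decreasing subsequences, which is therefore a basis too.
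\end{proof}

\begin{rmk}
The cancellation in \eqref{e:relation} is between distinct terms of
opposite sign, so it requires no division by $2$. The Lemma also
characterizes the increasing basis: for $\Bbbk\ne0$, it is what
remains after going through the $P(w)^{\otimes r}$ in lexicographic
order and discarding each one that lies in the span of its
predecessors.
\end{rmk}

\section{Connections with the kernel and partition algebras}\label{s3}
\noindent
The description of $\ker(\Phi)$ by signed sums over cosets of Young
subgroups (compare \cite{BDM:kernel,Donkin,Grinberg}) now follows at
once. The definition of $H_w$ makes sense for any $w\in W_n$, and the
element
\[
  z_w:=\sum_{h\in H_w}\sgn(h)\,wh\in\Bbbk[W_n]
\]
does not depend on $r$.

\begin{cor*}
The elements $z_w$, for those $w\in W_n$ with no increasing
subsequence of length $n-r$, form a $\Bbbk$-basis of $\ker(\Phi)$.
\end{cor*}

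\begin{proof}
Since $z_w$ is $w$ plus a combination of earlier permutations, the
$z_w$ with $w$ bad, together with the good permutations, form a basis
of $\Bbbk[W_n]$. The map $\Phi$ kills the former by
\eqref{e:relation}, and sends the latter to a linearly independent
family by Theorem~\ref{t1}.
\end{proof}

Integral Schur--Weyl duality \cite{BDM} states that, for every
$\Bbbk$, the algebra $\im(\Phi)$ is the centralizer of the partition
algebra $\mathcal{P}(r,n)$ in $\End_\Bbbk(\V^{\otimes r})$. As in
\cite{Doty}, it is needed only to interpret Theorem~\ref{t1} as giving
two bases of that centralizer.

\begin{rmk}
The variant for half partition algebras, stated at the end of
\cite[\S3]{Doty}, is covered as well. Let $n\ge2$ and identify
$W_{n-1}$ with the stabilizer of $n$. An element $w\in W_{n-1}$ is
good precisely when $w(1)\cdots w(n-1)$ has an increasing subsequence
of length $n-1-r$. For any $w\in W_{n-1}$, the label of position $n$
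exceeds all the others, so $H_w\subset W_{n-1}$ and the spanning
induction stays inside $W_{n-1}$. Linear independence is inherited.
Thus the good elements of $W_{n-1}$ index a basis of
$\Phi(\Bbbk[W_{n-1}])$, and reversing the first $n-1$ letters gives
the decreasing version.
\end{rmk}

\end{document}
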